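# Constant Metric Distortion from Linearly Many Pairwise Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A knockout tournament chooses among $m$ candidates with $m-1$ pairwise elections and has metric distortion $\Theta(\log m)$. Copeland's rule holds all $\binom m2$ elections and has distortion 5. Anagnostides, Fotakis and Patsilinakos asked how distortion decays between these extremes. We show that the answer depends on what an election reveals. If ballots are visible, then for every fixed $\varepsilon>0$ a deterministic mechanism achieves distortion $5+\varepsilon$ with only $O(m)$ elections. Earlier deterministic mechanisms needed $m^{1+\Omega(1)}$ elections for any constant. With $O(m\log^4 m)$ elections we reach distortion $3+\varepsilon$, which is nearly optimal even given complete rankings. If only tallies are visible, $O(m)$ elections give distortion $O(\log^* m)$. If only winners are visible, we determine the entire trade-off up to constant factors; in particular, $\Theta(m)$ extra elections give distortion $\Theta(\log\log m)$. Our main mechanism schedules its elections along a depth-robust graph.

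## 1 INTRODUCTION

Suppose that a town must choose one of 1024 sites for a library, and that every resident prefers nearer sites. The town proceeds by *pairwise elections*: it puts two sites on the ballot, and everyone votes. A knockout tournament takes 1023 elections, but the average distance to its winner can be almost 21 times the optimum. Copeland's rule guarantees a factor of 5, but it takes more than half a million elections.

The worst-case ratio between the cost of the chosen candidate and the optimal cost is called *metric distortion* [Anshelevich et al., 2018]. The knockout tournament has high distortion because its errors accumulate. Its winner may be linked to the best candidate only through a long chain of victories, each supported by a different majority, and each link loses a little.

Anagnostides et al. [2022] proved that the knockout tournament has distortion $\Theta(\log m)$, and that fewer than $m-1$ elections cannot give bounded distortion. In their Section 7 they left open the following problem.

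> *How quickly does the distortion fall from logarithmic to constant as a mechanism is allowed more than $m-1$ pairwise elections?*

Their mechanisms learn only the winner of each election. We settle the problem in that model, up to constant factors, and the answer is that constant distortion requires $m^{1+\Omega(1)}$ elections. However, an election usually reveals more than its winner. A secret ballot reveals a tally, and a roll call or an online panel reveals who voted for whom. Our main result is that in the last case a *linear* number of elections suffices.

The reason is that each individual voter is transitive, even though majorities are not. A chain of comparisons that are all supported by the same voter is as good as a single comparison. The difficulty is to create long chains for many voters at once, using one sparse schedule that is common to all of them.

### 1.1 Results and Contributions

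All our mechanisms are deterministic, and all bounds are independent of the number of voters. Table 1 summarizes them.

| Feedback | Elections | Distortion | Result |
|---|---|---|---|
| Ballots | $O_\varepsilon(m)$ | $5+\varepsilon$ | Thm. 3.1 |
| Ballots | $O_\varepsilon(m\log^4 m)$ | $3+\varepsilon$ | Thm. 4.2 |
| Tallies | $O(m)$ | $O(\log^* m)$ | Thm. 4.3 |
| Tallies | $O(m\log^4 m)$ | $10$ | Thm. 4.3 |
| Winners | $m-1+r$ | $\Theta\big(1+\log^+\frac{m}{r+1}+\log^+\frac{\log m}{\log(2+r/m)}\big)$ | Thm. 5.1 |

Table 1. Logarithms are base 2, and $\log^+x=\max\{0,\log x\}$. The last row is tight, and the other rows are upper bounds.

**Section 3: Linearly many elections.** We match Copeland's guarantee up to $\varepsilon$ with $O_\varepsilon(m)$ elections. This order of growth is optimal, because finding the favorite of a unanimous electorate already takes $m-1$ elections.

**Section 4: Near-optimal distortion, and tallies.** At the price of a polylogarithmic factor, we come within $\varepsilon$ of the lower bound of 3, which holds for all deterministic rules. The same subroutine gives our bounds for tallies.

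**Section 5: Winners only.** We give matching upper and lower bounds for every budget. They show that the guarantees of Sections 3 and 4 cannot be obtained from winners alone.

### 1.2 Related Work

**Metric distortion.** Anshelevich et al. [2018] proved the lower bound of 3 and the bound of 5 for Copeland's rule. Munagala and Wang [2019] improved 5 to $2+\sqrt5$. Our certificates adapt two of their ideas: two-step paths with complementary levels of support, and matchings between voters through an intermediate candidate. Gkatzelis et al. [2020] achieved distortion 3, and Kizilkaya and Kempe [2022] gave a simpler rule with the same guarantee.

**Few pairwise elections.** To our knowledge, the best earlier deterministic bounds come from combining two lines of work. Kempe [2020] showed that a path of $k$ majority victories bounds the ratio of costs by $2k+1$. A candidate with such paths to all others can be found with $O(m^{3/2})$ elections for $k=2$ [Shen et al., 2003]. Ajtai et al. [2016] need $m^{1+\Theta(2^{-k})}$ elections for fixed $k$, and $O(m)$ elections for $k=\log\log m$. They also give a randomized algorithm with constant error and linearly many comparisons. One of the two adversaries in Section 5 is a variant of theirs.

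**Personalized questions.** Ebadian et al. [2024] bound the number of comparisons *per voter*, and allow different voters to be shown different pairs. Frank and Peters [2026] obtain constant distortion with $O(m)$ such comparisons in two rounds. Bounds of this kind do not limit the total number of pairs that are used, which is the quantity we study.

**Depth-robust graphs.** Sparse acyclic graphs that retain long paths after many deletions go back to Erdős et al. [1975]. Schnitger [1983] obtained constant degree when a small constant fraction of the vertices is deleted; see also Blocki and Cinkoske [2021]. Alwen et al. [2018] allow almost all vertices to be deleted, at logarithmic degree. We need constant degree together with almost complete deletion, so we prove a suitable version. Like Csóka and Grabowski [2020], we test random arcs of all scales against depth functions. Our entropy step is in the spirit of the local repetition lemma of Feige et al. [2017].

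## 2 MODEL

### 2.1 Preferences and Costs

A set $V$ of $n$ voters and a set $C$ of $m\ge2$ candidates lie in a pseudometric space with distance $d$. Each voter $v$ has a strict ranking $\succ_v$ of $C$ such that $a\succ_v b$ implies $d(v,a)\le d(v,b)$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$. The *social cost* of $a$ is $\mathrm{SC}(a)=\frac1n\sum_v d(v,a)$.

**Support.** For $U\subseteq V$, let $\mu(U)=|U|/n$. For $A\subseteq C$, we write $A\succeq_v c$ if $a\succeq_v c$ for some $a\in A$. The *support* of $A$ against $c$ is
$$\mathrm{supp}(A,c)=\mu\{v: A\succeq_v c\}.$$
We abbreviate $\mathrm{supp}(\{a\},c)$ to $\mathrm{supp}(a,c)$.

### 2.2 Mechanisms

A mechanism knows $V$ and $C$. It adaptively chooses pairs of candidates, holds an election on each pair, and then outputs a candidate. We consider three kinds of feedback from an election between $a$ and $b$.

- **Ballots:** the set $\{v:a\succ_v b\}$.
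- **Tallies:** the size of this set.
- **Winners:** the majority winner, under a fixed tie-breaking rule.

The *distortion* of a mechanism is the supremum, over all instances with $m$ candidates, of the ratio between the social cost of its output and the minimum social cost. We count elections and do not restrict computation.

### 2.3 Standard Tools

Let $o$ be any candidate. If $a\succeq_v b$, then $d(a,o)\le d(v,a)+d(v,o)\le d(v,b)+d(v,o)$, and so
$$d(a,o)\le d(b,o)+2d(v,o).\tag{1}$$
Any set containing a $\beta$ fraction of the voters includes a voter with $d(v,o)\le \mathrm{SC}(o)/\beta$. Therefore
$$\mathrm{supp}(a,b)\ge\beta\quad\Longrightarrow\quad d(a,o)\le d(b,o)+\tfrac2\beta\,\mathrm{SC}(o).\tag{2}$$
Averaging the triangle inequality over the voters gives
$$\mathrm{SC}(a)\le \mathrm{SC}(o)+d(a,o)\qquad\text{and}\qquad d(a,o)\le \mathrm{SC}(a)+\mathrm{SC}(o).\tag{3}$$

**Lemma 2.1** (Gkatzelis et al., 2020). *Let $S\subseteq C$ be nonempty, and let $\tau(v)$ be voter $v$'s favorite in $S$. There are a candidate $w\in S$ and a permutation $\pi$ of $V$ such that $w\succeq_v\tau(\pi(v))$ for all $v$.*

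We call such a $w$ a *matching winner* of $S$. With ballots, one can be found by holding all $\binom{|S|}2$ elections within $S$.

## 3 CONSTANT DISTORTION FROM LINEARLY MANY ELECTIONS

**Theorem 3.1.** *For every $\varepsilon\in(0,1]$, there is a deterministic mechanism with ballot feedback that holds $O(m/\varepsilon^4)+O_\varepsilon(m^{2/3})$ elections and has distortion at most $5+\varepsilon$.*

The mechanism builds a shortlist of $O_\varepsilon(m^{1/3})$ candidates and returns a matching winner of it. Section 3.1 identifies the property that the shortlist needs. Section 3.2 shows how to summarize many comparisons by a few candidates, and Section 3.3 builds the shortlist. Throughout this section,
$$K=\lceil14/\varepsilon\rceil,\qquad \eta=1/K,\qquad \gamma=\eta/8.$$

### 3.1 Key Lemma

**Definition 3.2.** A set $S$ *$\beta$-certifies* a candidate $c$ if there is a set $A\subseteq C$ such that
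$$\mathrm{supp}(A,c)\ge\beta\qquad\text{and}\qquad \mathrm{supp}(S,a)\ge1-\beta-\eta\ \text{ for every }a\in A.$$

This property is preserved when $S$ grows.

**Lemma 3.3.** *Let $w$ be a matching winner of $S$, and let $o\in C$.*

*(a) If $\mathrm{supp}(S,o)\ge1-\xi$ with $0\le\xi<1$, then $\mathrm{SC}(w)\le\frac{3+\xi}{1-\xi}\mathrm{SC}(o)$.*

*(b) If $S$ $\beta$-certifies $o$ for every $\beta\in\{\eta,2\eta,\dots,1-\eta\}$, then $\mathrm{SC}(w)\le\frac{5+2\eta}{1-2\eta}\mathrm{SC}(o)$.*

Part (a) is a routine variant of the analysis of Gkatzelis et al. [2020], and we use it in Section 4. For part (b), a single certificate links only some of the voters to $o$. The certificates for all values of $\beta$ together link almost all of them.

*Proof.* Let $\tau$ and $\pi$ be as in Lemma 2.1. Suppose that a set $U\subseteq V$ satisfies
$$\mu(U)\ge1-\xi\qquad\text{and}\qquad\frac1n\sum_{u\in U}d(\tau(u),o)\le\lambda\,\mathrm{SC}(o).\tag{4}$$
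If $\pi(v)\in U$, we use the bound $d(v,w)\le d(v,\tau(\pi(v)))\le d(v,o)+d(\tau(\pi(v)),o)$. For every other voter, (3) gives $d(v,w)\le d(v,o)+\mathrm{SC}(w)+\mathrm{SC}(o)$. Averaging over voters and rearranging, we get
$$\mathrm{SC}(w)\le\frac{1+\lambda+\xi}{1-\xi}\,\mathrm{SC}(o).$$

For (a), take $U=\{u:\tau(u)\succeq_u o\}$. By (1), condition (4) holds with $\lambda=2$.

For (b), form a bipartite graph on two copies of $V$. Join $u$ on the left to $u'$ on the right if some $a\in C$ satisfies $\tau(u)\succeq_u a$ and $a\succeq_{u'}o$. For such an edge, two applications of (1) give
$$d(\tau(u),o)\le2d(u,o)+2d(u',o).$$
Hence the left endpoints of any matching with at least $(1-2\eta)n$ edges satisfy (4) with $\lambda=4$ and $\xi=2\eta$.

By König's theorem, it remains to show that every vertex cover $(X,Y)$ has $\mu(X)+\mu(Y)\ge1-2\eta$. We may assume that $\mu(Y)<1-\eta$. Let $\beta$ be the least multiple of $\eta$ that exceeds $\mu(Y)$, so that $\eta\le\beta\le1-\eta$. Let $A$ be the corresponding set in Definition 3.2.

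Since $\mathrm{supp}(A,o)>\mu(Y)$, there are $u'\notin Y$ and $a\in A$ with $a\succeq_{u'}o$. Every $u$ with $\tau(u)\succeq_u a$ is adjacent to $u'$, and therefore lies in $X$. Thus
$$\mu(X)\ge1-\beta-\eta\ge1-\mu(Y)-2\eta.\qquad\square$$

### 3.2 Depth-Robust Graphs

We schedule elections along the following graph.

**Lemma 3.4.** *For every $\gamma\in(0,1)$ there are an integer $t=O(\gamma^{-3})$, a constant $\kappa>0$, and a directed graph $H$ on $\{1,2,\dots\}$ with the following properties.*

1. *Every arc $i\to i'$ has $i'<i$, and every out-degree is at most $t$.*
2. *For every $N$, every set $G\subseteq[N]$ with $|G|\ge\gamma N$ contains a directed path with at least $\kappa N^{2/3}$ vertices.*

The proof is in Appendix A. The graph does not depend on the preferences, and the finite part that we use can be found by exhaustive search.

Suppose that positions $1,\dots,N$ of $H$ are occupied by distinct candidates $a_1,\dots,a_N$, and that an election has been held along every arc. For each voter $v$, let
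$$G_v=\{i\in[N]: a_i\succ_v a_{i'}\text{ for every arc }i\to i'\}.$$
Any directed path inside $G_v$ descends $v$'s ranking. For $Z\subseteq[N]$, let $R_v(Z)$ be the set of positions in $G_v$ that cannot be reached from $Z$ by a path inside $G_v$. Paths with one vertex are allowed. We call a position $i$ *sound* for $Z$ if
$$\mu\{v:i\in R_v(Z)\}\le\eta.$$
All these sets can be computed from the ballots.

**Lemma 3.5.** *Without further elections, one can find $Z\subseteq[N]$ with $|Z|=O_\varepsilon(N^{1/3})$ for which at most $N/4$ positions are unsound.*

The idea is that each voter has many long paths. Different voters have different paths, but a typical position lies high on a long path for many of them.

*Proof.* Let $\ell=\kappa N^{2/3}$ and $\Phi(Z)=\frac1n\sum_v|R_v(Z)|$. Start with $Z=\emptyset$, and suppose that $\Phi(Z)>2\gamma N$.

For each $v$, use Lemma 3.4 to extract disjoint paths from $R_v(Z)$, each with at least $\ell$ vertices, until fewer than $\gamma N$ positions remain. A path with $h$ vertices contains $h(h+1)/2\ge h\ell/2$ pairs $(z,i)$ in which $i$ equals or follows $z$. For each such pair, adding $z$ to $Z$ would remove $i$ from $R_v(Z)$.

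On average over voters, there are at least $\gamma N\ell/2$ such pairs. Hence some $z\in[N]$ lowers $\Phi$ by at least $\gamma\ell/2$. Add it to $Z$ and repeat.

Since $0\le\Phi\le N$, we reach $\Phi(Z)\le2\gamma N$ within $2N^{1/3}/(\gamma\kappa)$ steps. By Markov's inequality, at most $2\gamma N/\eta=N/4$ positions are then unsound. $\square$

### 3.3 Building the Shortlist

**Lemma 3.6.** *Let $\beta\in(0,1)$, and let $P$ be a set of $p\ge1$ candidates. With at most $2tp$ elections, one can find a set $S$ of size $O_\varepsilon(p^{1/3})$, together with at least $p/12$ members of $P$ that $S$ $\beta$-certifies.*

The natural approach is to fill the positions of $H$ in order. A candidate is accepted if more than a $1-\beta$ fraction of the voters prefer it to all the occupants of the out-neighbors. If the position turns out to be sound, then every candidate rejected there is certified.

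The obstacle is that almost all rejections might occur at the few unsound positions. We therefore group rejected candidates into batches and use a separate copy of $H$ for each batch size. Within one copy, all positions then matter equally.

**The procedure.** Put $P$ in a queue. For each $j\ge0$, create an empty copy of $H$, called *lane $j$*. A *batch of level $j$* is a triple $(W,A_1,A_2)$ of sets of candidates such that
$$|W|=2^j,\qquad |A_1|,|A_2|\le t,\qquad \mathrm{supp}(A_1\cup A_2,c)\ge\beta\ \text{ for all }c\in W.$$
The candidates in $W$ are its *members*.

> **Handle**$(W,A_1,A_2)$, for a batch of level $j$. For $e=1,2$, do the following.
>
> 1. Let $i$ be the first empty position of lane $j$, and let $B$ be the set of occupants of its out-neighbors. Remove candidates $c$ from the queue one at a time, and hold an election between $c$ and each candidate in $A_e\cup B$. If $\mathrm{supp}(A_e\cup B,c)\ge\beta$, *reject* $c$ and continue. Otherwise, place $c$ in position $i$ and end this step. We say that position $i$ *carries* $A_e$.
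> 2. Let $q$ be the number of candidates just rejected. If $q\ge2^{j+1}$, let $W'$ consist of $2^{\lfloor\log q\rfloor}$ of them, and call **Handle**$(W',A_e,B)$.

The triple in Step 2 is a batch of level greater than $j$.

While the queue is nonempty, we remove a candidate $c$ and call Handle$(\{c\},\{c\},\{c\})$. If Step 1 needs a candidate and the queue is empty, we *interrupt* the entire procedure.

At the end, we apply Lemma 3.5 to each nonempty lane, and put the occupants of the selected positions in $S$. If there was an interruption, we also put in $S$ the current set $B$ and the sets $A_1,A_2$ of every unfinished call.

*Proof of Lemma 3.6.* Each candidate leaves the queue once and triggers at most $2t$ elections. The rest follows from three claims.

**Claim 1.** *$|S|=O_\varepsilon(p^{1/3})$.*

Let $n_j$ be the number of batches of level $j$. Different batches have disjoint sets of members, so $n_j\le p/2^j$. Lane $j$ has at most $2n_j$ occupied positions. The lanes therefore contribute $\sum_jO_\varepsilon((p/2^j)^{1/3})=O_\varepsilon(p^{1/3})$ candidates.

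Unfinished calls have distinct levels, so there are at most $1+\log p$ of them. An interruption thus contributes at most $t(3+2\log p)$ candidates.

**Claim 2.** *For at least half of the batches of each level, $S$ $\beta$-certifies all the members. It also $\beta$-certifies every candidate rejected in an interrupted step.*

For an unfinished batch, we have $A_1\cup A_2\subseteq S$, so this set satisfies Definition 3.2. The same holds for the set $A_e\cup B$ of an interrupted step.

Now consider a sound position $i$ that carries a set $A_e$, and let $a_i$ be its occupant. By the acceptance rule, more than a $1-\beta$ fraction of the voters prefer $a_i$ to every candidate in $A_e\cup B$. For each of these voters, $i\in G_v$. By soundness, after we exclude at most $\eta n$ of them, the rest satisfy $S\succeq_v a_i$. Transitivity then gives
$$\mathrm{supp}(S,a)\ge1-\beta-\eta\qquad\text{for every }a\in A_e.$$

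Hence, if both positions of a finished batch are sound, then $A_1\cup A_2$ satisfies Definition 3.2 for all its members. Lane $j$ has at most $2n_j/4$ unsound positions, and each belongs to a single batch. This proves the claim, and the mechanism knows which batches are certified in this way.

**Claim 3.** *If $x$ candidates are rejected in an interrupted step, then $p-x\le6\sum_j2^jn_j$.* (Here $x=0$ if there is no interruption.)

We charge each of the other candidates to a batch. A batch of level $j$ is charged for:

- its $2^j$ members;
- the rejected candidates that were left out when it was formed, of which there are fewer than $2^j$;
- for each of its at most two completed executions of Step 1, the occupant, and also the rejected candidates if they did not give rise to a new batch. This is at most $2^{j+1}$ candidates per execution.

Every candidate is accounted for, and the total charge to the batch is at most $6\cdot2^j$.

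By Claims 2 and 3, the number of certified candidates is at least $x+\frac12\sum_j2^jn_j\ge p/12$. $\square$

*Proof of Theorem 3.1.* For each $\beta\in\{\eta,\dots,1-\eta\}$, start with $P=C$. Apply Lemma 3.6 repeatedly, each time removing the certified candidates from $P$. The size of $P$ shrinks by a factor of at least $12/11$ each time. So this takes at most $24tm$ elections, and the sets produced have total size $O_\varepsilon(m^{1/3})$.

Let $S$ be the union of all these sets, over all $\beta$, and return a matching winner of $S$. The number of elections is at most
$$24tKm+\binom{|S|}2=O(m/\varepsilon^4)+O_\varepsilon(m^{2/3}).$$
The set $S$ $\beta$-certifies every candidate for every $\beta$ in the list. By Lemma 3.3(b), the distortion is at most
$$\frac{5+2\eta}{1-2\eta}\le5+14\eta\le5+\varepsilon.\qquad\square$$

## 4 NEAR-OPTIMAL DISTORTION, AND TALLIES

Both results in this section rely on one subroutine. It deterministically finds a candidate that does almost as well as a uniformly random one.

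### 4.1 Finding a Pivot

**Lemma 4.1.** *Let $P$ be a set of $p\ge2$ candidates, and suppose that a set $D_v\subseteq P$ is known for each voter $v$. For $z\in P$, define*
$$f(z)=\frac1p\sum_{c\in P}\mu\{v:c\in D_v\text{ and }z\succeq_v c\}.$$
*For every $\zeta\in(0,1)$, one can find $z\in P$ with $f(z)\ge\frac1p\sum_{y\in P}f(y)-\zeta$ by holding $O(\zeta^{-2}p\log^4p)$ elections with ballot feedback. If $D_v=P$ for all $v$, tallies suffice.*

*Proof.* Let $L=\lceil\log p\rceil$ and $\alpha=\zeta/(2L)$. Fix a nonempty set $T\subseteq P$. A ranking $\succ$ of $P$ and a set $D\subseteq P$ determine the set of pairs $(z,c)\in T\times P$ with $c\in D$ and $z\succeq c$. There are at most $p!\,2^p$ such sets.

By Hoeffding's inequality and a union bound, some list of $O(\alpha^{-2}p\log p)$ pairs from $T\times P$ estimates the densities of all these sets to within $\alpha$. Fix such a list, and hold its elections. Pairs with $z=c$ need no election. Averaging over voters, we learn the mean of $f$ on $T$ to within $\alpha$. If every $D_v$ equals $P$, this estimate depends only on the tallies.

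Now start with $T=P$. Split $T$ as evenly as possible into two parts, keep the part with the larger estimate, and repeat. Each step lowers the mean of $f$ on $T$ by at most $2\alpha$. One candidate remains after at most $L$ steps, and we have held $O(L\alpha^{-2}p\log p)$ elections. $\square$

### 4.2 Distortion $3+\varepsilon$

**Theorem 4.2.** *For every $\varepsilon\in(0,1]$, there is a deterministic mechanism with ballot feedback that holds $O(\varepsilon^{-6}m\log^4m)$ elections and has distortion at most $3+\varepsilon$.*

*Proof.* Let $\xi=\varepsilon/5$. We work in phases, starting with the pool $P=C$. In a phase with $p=|P|\ge2$, start with $S'=\emptyset$ and maintain the sets $D_v=\{c\in P:S'\not\succeq_v c\}$. Let $\Psi$ be the average of $|D_v|/p$ over voters.

Suppose that $\Psi>\xi/2$. At least $|D_v|^2/2$ pairs $(z,c)\in D_v\times D_v$ satisfy $z\succeq_v c$. By convexity, the mean of $f$ is therefore at least $\Psi^2/2\ge\xi^2/8$. Use Lemma 4.1 with $\zeta=\xi^2/16$ to find $z$ with $f(z)\ge\xi^2/16$. Add $z$ to $S'$, and update the sets $D_v$ by holding elections between $z$ and the rest of $P$. This lowers $\Psi$ by $f(z)$.

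After at most $16/\xi^2$ steps, we have $\Psi\le\xi/2$. By Markov's inequality, at least half of the candidates $c\in P$ then satisfy $\mathrm{supp}(S',c)\ge1-\xi$. Remove them and start the next phase.

Stop when at most one candidate remains. Let $S$ consist of that candidate, if there is one, and all the sets $S'$. Then $|S|=O(\xi^{-2}\log m)$, and $\mathrm{supp}(S,c)\ge1-\xi$ for all $c\in C$. Return a matching winner of $S$.

By Lemma 3.3(a), the distortion is at most $\frac{3+\xi}{1-\xi}\le3+\varepsilon$. A phase takes $O(\xi^{-6}p\log^4p)$ elections, and the pools shrink geometrically, which gives the stated total. $\square$

### 4.3 Tallies

**Theorem 4.3.** *With tally feedback, a deterministic mechanism can achieve distortion at most $10$ with $O(m\log^4m)$ elections, and distortion $O(\log^*m)$ with $O(m)$ elections.*

*Proof.* Let $o$ be an optimal candidate. We first show that in any group of $g\ge2$ candidates, $O(g\log^4g)$ elections suffice to find a member $z^*$ with
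$$d(z^*,o)\le d(c,o)+9\,\mathrm{SC}(o)\qquad\text{for every member }c.\tag{5}$$

Let $P$ be the group, and apply Lemma 4.1 with $D_v=P$ and $\zeta=1/12$. The mean of $f$ is at least $1/2$, so we obtain a pivot $z$ with $f(z)\ge5/12$. Hold elections between $z$ and the rest of $P$. Remove every $c$ with $\mathrm{supp}(z,c)\ge1/3$, including $z$ itself.

The fraction $\phi$ that is removed satisfies $\phi+(1-\phi)/3\ge5/12$, so $\phi\ge1/8$. Repeat until $P$ is empty, treating a lone candidate as its own pivot. Let $z^*$ be the last pivot.

If $c$ was removed by the pivot $z$, then $\mathrm{supp}(z,c)\ge1/3$. Also, $z^*$ either equals $z$ or was not removed by it, so $\mathrm{supp}(z^*,z)\ge2/3$. Two applications of (2) give (5). Taking the group to be $C$ and using (3) proves the first statement.

For the second statement, let $g_1=2^{64}$ and $g_{i+1}=2^{\lceil g_i^{1/8}\rceil}$. In round $i$, split the surviving candidates into as few groups of size at most $g_i$ as possible. Keep only $z^*$ from each group.

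Round 1 takes $O(m)$ elections. If round $i+1$ is needed, it has at most $2m/g_i$ participants, so it takes
$$O\big((m/g_i)\log^4g_{i+1}\big)=O(m/\sqrt{g_i})$$
elections. These bounds sum to $O(m)$. One candidate remains after $R=O(\log^*m)$ rounds. By (5) and (3), its cost is at most $(1+9R)\,\mathrm{SC}(o)$. $\square$

## 5 THE TRADE-OFF FOR WINNER FEEDBACK

We now turn to the model of Anagnostides et al. [2022].

**Theorem 5.1.** *For all $m\ge2$ and all integers $r\ge0$, the optimal distortion of a deterministic mechanism with winner feedback and at most $m-1+r$ elections is*
$$\Theta\left(1+\log^+\frac{m}{r+1}+\log^+\frac{\log m}{\log(2+r/m)}\right).$$

Thus the distortion remains $\Theta(\log m)$ with $m^{0.99}$ extra elections. It is $\Theta(\log\log m)$ throughout the range $m/\log m\le r\le m\log^{O(1)}m$, and it becomes constant only when $r=m^{1+\Omega(1)}$.

We assume that no election is repeated. Let $\Gamma$ be the graph of results, which has an arc from the winner to the loser of each election held.

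### 5.1 Upper Bound

By (2) and (3), a candidate that reaches all others in $\Gamma$ by paths of at most $k$ arcs costs at most $4k+1$ times the optimum. We find such a candidate using groups of growing size, following Valiant [1975] and Ajtai et al. [2016].

Suppose that $m'$ candidates remain, and fix an integer $g\ge2$. Let $F_0=0,F_1=1,F_2=1,\dots$ be the Fibonacci numbers. In round $i$, split the survivors into as few groups of size at most $g^{F_i}$ as possible. Hold all elections within each group, and keep a member with the most wins. That member reaches the rest of its group by paths of at most two arcs.

Round $i$ has $\lceil m'/g^{F_{i+1}-1}\rceil$ participants. If this number exceeds one, it is at most $2m'/g^{F_{i+1}-1}$, and the round takes at most $m'g^{1-F_{i-1}}$ elections. In total we hold at most $3gm'$ elections, in $O(1+\log^+(\log m/\log g))$ rounds.

If $r\ge6m$, apply this with $m'=m$ and $g=\lfloor r/(3m)\rfloor$. If $r<6m$, first run knockout rounds until $m'\le\max\{1,r/6\}$ candidates remain. This takes $m-m'$ elections and $O(1+\log^+\frac m{r+1})$ rounds. Then, if $m'>1$, apply the procedure with $g=2$. In both cases we stay within the budget and obtain the bound in Theorem 5.1.

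### 5.2 Lower Bounds

We first show that a large distance in $\Gamma$ can always be turned into large distortion.

**Lemma 5.2.** *Let $k\ge1$ be an integer, and suppose that $\Gamma$ has no path with fewer than $k$ arcs from $w$ to $o$. For every $M$, there is an instance with $2M+2m^2$ voters in which every arc of $\Gamma$ is a strict majority victory. In these instances, $\mathrm{SC}(w)/\mathrm{SC}(o)\to2k+1$ as $M\to\infty$.*

*Proof.* Let $x(c)=\max\{0,k-\mathrm{dist}_\Gamma(w,c)\}$. Then $x(w)=k$ and $x(o)=0$, and every arc $a\to b$ has $x(a)\le x(b)+1$.

Place each candidate $c$ on the real line, at $x(c)+1$ if $x(c)$ is even and at $-x(c)$ if it is odd. Place $M$ voters at 0 and $M$ voters at 1. The distances from $c$ to these two groups are $x(c)$ and $x(c)+1$, in some order. Both groups break ties in favor of larger $x$, and they rank candidates with equal $x$ in opposite orders.

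If $|x(a)-x(b)|\le1$, the two groups disagree about $a$ and $b$. Otherwise, both prefer the candidate with smaller $x$. So every arc of $\Gamma$ is supported by at least half of these voters.

We break the ties as in McGarvey [1953]. For each arc $a\to b$, add two voters with rankings $(a,b,\rho)$ and $(\overleftarrow\rho,a,b)$, where $\rho$ orders the other candidates and $\overleftarrow\rho$ is its reverse. These voters increase the margin of $a$ over $b$ and leave all other margins unchanged. Add pairs of voters with opposite rankings until there are exactly $2m^2$ extra voters.

Place all extra voters at a new point at distance $k+1$ from every other point. This is a valid metric, because the other points span an interval of length at most $2k+1$. As $M\to\infty$, we have $\mathrm{SC}(c)\to x(c)+1/2$ for every $c$. $\square$

The number of voters can thus be fixed before the mechanism runs, and an adversary may announce any results it likes. Let $w$ be the output, and let $k\ge1$ be the largest distance from $w$ to another candidate in $\Gamma$. By Lemma 5.2, it suffices to bound $k$ from below, so we may assume that $k$ is finite. The next two lemmas complete the proof of Theorem 5.1.

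**Lemma 5.3.** *An adversary can force $k\ge\frac12\big(\log\frac m{r+1}-1\big)$.*

The adversary lets the smaller component win. If $\Gamma$ is a tree, this makes the depth grow whenever the size doubles. We show that $r$ extra arcs can disturb this in only a limited way.

*Proof.* Consider the undirected graph of past elections. If the two candidates lie in different components, the one in the smaller component wins, with ties broken arbitrarily. Call the resulting arc a *merge arc*. All other elections are decided arbitrarily.

Since $k$ is finite, the merge arcs form a spanning tree $F$. Let $T$ be a shortest-path tree in $\Gamma$ directed away from $w$. Then $|F\setminus T|\le r$. *Mark* the at most $2r$ endpoints of the arcs in $F\setminus T$.

Now replay the elections. At any time, call the components formed by the arcs of $F\cap T$ announced so far *pieces*. Each piece is a rooted subtree of $T$, of height at most $k$. A piece with no marked vertex is an entire component of the graph of past elections.

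We claim that a piece of height $h$ with $q$ marked vertices has size at most $2^h$ if $q=0$, and at most $q(h+1)2^k$ if $q\ge1$. This holds for single vertices. Suppose that an arc of $F\cap T$ is announced from a piece $X$ to a piece $Y$. It enters the root of $Y$, so the new piece has height $h\ge\max\{h_X,h_Y+1\}$. There are three cases.

- If $Y$ has no marked vertex, the adversary's rule gives $|X|\le|Y|\le2^{h_Y}$. The new size is at most $2^h$.
- If only $Y$ has marked vertices, the new size is at most $q(h_Y+1)2^k+2^k\le q(h+1)2^k$.
- If both pieces have marked vertices, we add their bounds.

This proves the claim. At the end, either one unmarked piece contains all the candidates, or every piece has a marked vertex. Hence
$$m\le\max\{2^k,\;2r(k+1)2^k\}\le2(r+1)4^k.\qquad\square$$

**Lemma 5.4** (after Ajtai et al., 2016). *An adversary can force $k\ge\log\frac{\log m}{\log(2+r/m)}-3$.*

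*Proof.* The candidate that has taken part in fewer elections so far wins, with ties broken arbitrarily. Let $Q=m+r$, and let $s_i$ be the number of candidates within distance $i$ of $w$.

If $a$ beats $b$ in $a$'s $q$-th election, then $b$ takes part in at least $q$ elections. For any $\theta>0$, at most $2Q/\theta$ candidates take part in more than $\theta$ elections. Therefore $s_{i+1}\le s_i+s_i\theta+2Q/\theta$.

Taking $\theta=\sqrt{2Q/s_i}$ and using $s_i\le Q$ gives $s_{i+1}\le\sqrt{16Qs_i}$. Since $s_0=1$, induction yields $m=s_k\le(16Q)^{1-2^{-k}}$. Thus
$$2^k\ge\frac{\log(16Q)}{\log(16Q/m)}\ge\frac{\log m}{5\log(2+r/m)}.\qquad\square$$

## 6 DISCUSSION

In all three of our models, voters do exactly the same thing: everyone is shown the same two candidates and picks one. The models differ only in what is recorded. With a linear number of elections, recording only winners forces distortion $\Omega(\log\log m)$, whereas recording ballots allows distortion $5+\varepsilon$.

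These guarantees are asymptotic. Our constants are large, the mechanism of Theorem 3.1 is highly sequential, and its graph comes from a probabilistic existence proof.

### 6.1 Future Work

**Tallies.** We have not determined whether $O(m)$ tallies suffice for constant distortion. Lemma 3.5 uses the ballots in an essential way, and we know of no superconstant lower bound.

**The best constant.** With ballots and linearly many elections, the infimum of the achievable distortion lies between 3 and 5. It remains open whether the logarithmic factors in Theorem 4.2 can be removed.

**Rounds.** In practice, many elections are held at the same time. It would be useful to know how few rounds are compatible with a linear budget and constant distortion.

## A SUPPLEMENTAL MATERIAL FOR SECTION 3

We first construct a finite graph of bounded average degree, and then deduce Lemma 3.4.

### A.1 A Finite Graph

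**Lemma A.1.** *For every $\delta\in(0,1)$ there is an $N_0\ge1$ with the following property. For every power of two $N\ge N_0$, there is a directed graph on $[N]$ with at most $2^{15}N/\delta^2$ arcs, each from a larger vertex to a smaller one, in which every set of at least $\delta N$ vertices contains a directed path with more than $N^{2/3}$ vertices.*

A set with no long path has a labeling with few values that decreases along arcs. There are too many such labelings for a union bound. We therefore record only the median label of each short block, and on which side of that median each vertex lies.

*Proof.* Write $N=2^L$, and let $b$ be the power of two with $L\le b<2L$. Split $[N]$ into $2^D$ consecutive *blocks* of size $b$, where $D=L-\log b$. Name the blocks, in order, by the binary strings of length $D$. For a string $\sigma$, let $I_\sigma$ be the union of the blocks whose names begin with $\sigma$.

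**Random arcs.** Choose $s$ uniformly from $\{0,\dots,D-1\}$, and then choose $\sigma$ uniformly from $\{0,1\}^s$. Choose the tail uniformly from $I_{\sigma1}$ and, independently, the head uniformly from $I_{\sigma0}$. The tail is always larger than the head.

**Patterns.** A *pattern* consists of:

- a coloring $g$ of $[N]$ with colors $1,\dots,\lfloor N^{2/3}\rfloor$ that is constant on each block;
- a set $G\subseteq[N]$ with $|G|\ge\delta N$;
- sets $X,Y\subseteq G$, each of which contains at least half of the elements of $G$ in every block.

There are at most $N^{N/b}8^N\le16^N$ patterns. An arc $i\to i'$ *violates* a pattern if $i\in X$, $i'\in Y$ and $g(i)\le g(i')$.

**Claim.** *If $N$ is large enough in terms of $\delta$, a random arc violates any fixed pattern with probability at least $\delta^2/2^{13}$.*

Choose a uniformly random element of $G$. Let $Z_1\cdots Z_D$ be the name of its block, and let $\chi$ be its color. Each name has probability at most $b/|G|$, so the name has entropy at least $D-\log(1/\delta)$. The color has entropy at most $2L/3$. Writing $\mathrm{Ent}$ for Shannon entropy, the chain rule gives
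$$\sum_{s=0}^{D-1}\mathrm{Ent}(Z_{s+1}\mid Z_1,\dots,Z_s,\chi)\ \ge\ D-\log\frac1\delta-\frac{2L}3\ \ge\ \frac D4$$
for large $N$, because $D\ge L-\log(2L)$.

Let $q_{\sigma,k}$ be the number of elements of $G\cap I_\sigma$ with color $k$. A bit that equals 1 with probability $y$ has entropy at most $2\sqrt{\min\{y,1-y\}}$. By Jensen's inequality, it follows that
$$\frac1D\sum_{s=0}^{D-1}\ \sum_{\sigma\in\{0,1\}^s}\ \sum_k\frac{\min\{q_{\sigma0,k},\,q_{\sigma1,k}\}}{|G|}\ \ge\ \frac1{64}.\tag{6}$$

For $\sigma$ of length $s$, define
$$\omega_{\sigma,k}=\frac{\min\{q_{\sigma0,k},\,q_{\sigma1,k}\}}{N/2^{s+1}},\qquad\omega_\sigma=\sum_k\omega_{\sigma,k}.$$
When $\sigma$ is drawn as for a random arc, (6) says that $\mathbb E[\omega_\sigma]\ge\frac{2|G|}{64N}\ge\frac\delta{32}$.

Now condition on $\sigma$. Since colors are constant on blocks, the tail lies in $X$ and has color $k$ with probability at least $\omega_{\sigma,k}/2$. Similarly, the head lies in $Y$ and has color $k'$ with probability at least $\omega_{\sigma,k'}/2$. The conditional probability of a violation is therefore at least
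$$\frac14\sum_{k\le k'}\omega_{\sigma,k}\,\omega_{\sigma,k'}\ \ge\ \frac{\omega_\sigma^2}8.$$
By convexity, the overall probability is at least $(\delta/32)^2/8=\delta^2/2^{13}$. This proves the claim.

**The graph.** Draw $\lceil3\cdot2^{13}N/\delta^2\rceil$ independent random arcs. The probability that some pattern is violated by none of them is at most $16^Ne^{-3N}<1$. Fix a choice of arcs for which every pattern is violated.

Suppose that a set $G$ with $|G|\ge\delta N$ contains no path with more than $N^{2/3}$ vertices. For $i\in G$, let $\varphi(i)$ be the number of vertices on a longest path in $G$ that starts at $i$. Then $\varphi(i)>\varphi(i')$ for every arc $i\to i'$ within $G$.

On each block, let $g$ be an integer median of the values of $\varphi$, or 1 if the block does not meet $G$. Let
$$X=\{i\in G:\varphi(i)\le g(i)\},\qquad Y=\{i\in G:\varphi(i)\ge g(i)\}.$$
This is a pattern, so some arc $i\to i'$ violates it. But then $\varphi(i)\le g(i)\le g(i')\le\varphi(i')$, a contradiction. $\square$

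### A.2 Proof of Lemma 3.4

Let $\delta=\gamma/8$ and $t=\lceil2^{15}/\delta^3\rceil$, and let $N_0$ be as in Lemma A.1. Split the positive integers into the segments $[2^L,2^{L+1})$. On every segment of size at least $N_0$, place a copy of the graph from Lemma A.1.

Call a vertex *heavy* if its out-degree exceeds $t$. At most a $\delta$ fraction of each segment is heavy. We obtain $H$ by deleting all arcs that leave heavy vertices, so the first property holds.

For the second property, let $G\subseteq[N]$ with $|G|\ge\gamma N$. The segments of size less than $\delta N$ contain fewer than $2\delta N$ vertices in total. The segments that meet $[N]$ have total size less than $2N$, so those in which $G$ has density below $2\delta$ contain fewer than $4\delta N$ elements of $G$. Since $|G|\ge8\delta N$, there is a segment of size at least $\delta N$ in which $G$ has density at least $2\delta$.

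The elements of $G$ that are not heavy have density at least $\delta$ in this segment, and they keep all their outgoing arcs. If $\delta N\ge N_0$, they contain a path with more than $(\delta N)^{2/3}$ vertices. If $\delta N<N_0$, any single element of $G$ is a path with more than $(\delta N/N_0)^{2/3}$ vertices. The lemma follows with $\kappa=(\delta/N_0)^{2/3}$. $\square$
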